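\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

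\title{On the reduced Hartree-Fock equations with an Anderson type
background: sharp estimates down to zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a disordered background of strength $\eps$ creates a potential of
size at most $C\eps\log(2+\frac1{T+\eps})$ in the Coulomb reduced Hartree-Fock
equation (REHF), uniformly down to temperature $T=0$. We compute the leading
term and prove that Anderson backgrounds attain the bound. In particular, the
best constant in the linear estimate of Chenn and Zhang is of order $\log(1/T)$
as $T\to0$, and that estimate is false at $T=0$.
\end{abstract}

\section{Introduction}

Density functional theory describes the electrons of a solid by a one-particle
operator with a self-consistent potential \cite{KS}. In a disordered solid, the
nuclear charge fluctuates throughout space, and the potential can stay bounded
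only if the electrons screen these fluctuations. Screening weakens as the
temperature drops. At zero temperature, linear response theory predicts that a
screened charge keeps an oscillating tail of size $|x|^{-3}$ \cite{Fr,LV}, which
just fails to be integrable. We determine the effect of this tail on the
nonlinear problem. We work in dimension three, in the reduced Hartree-Fock
(REHF) model, where exchange and correlation are neglected.

For bounded or periodic systems, the model is studied in
\cite{CLeBL,CS,Nier}, and Levitt \cite{Lev} proves that small local defects are
screened at positive temperature. At zero temperature, Frank, Lewin, Lieb and
Seiringer \cite{FLLS} justify second order perturbation theory for the free
Fermi sea in a decaying potential, and \cite{CCS} treats slice-like defects. For
random backgrounds, Canc\`es, Lahbabi and Lewin \cite{CLL} construct energy
minimizers and derive the self-consistent equation for the Yukawa interaction;
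see also \cite{La}. The closest work to ours is that of Chenn and Zhang
\cite{CZ}. They solve the Coulomb equation for weak disorder at a fixed positive
temperature, and they bound the potential linearly in the disorder. Their
constants degenerate as the temperature tends to zero, and they point out that
their method does not reach that limit.

Let $T=\beta^{-1}\ge0$ be the temperature. Put $f_T(E)=(1+e^{E/T})^{-1}$ for
$T>0$, and let $f_0=\one_{(-\infty,0)}+\frac12\one_{\{0\}}$ be the pointwise
limit. The REHF equation with background charge $\kappa$ is
\begin{equation}\label{eq:REHF}
 -\frac1{4\pi}\Delta\phi=\kappa-\rho_T[\phi],\qquad
 \rho_T[\phi]:=\den f_T(-\Delta-\phi-\mu).
\end{equation}
Here $\den$ takes the diagonal of an integral kernel (see Appendix
\ref{app}). The equation only involves $\phi+\mu$, so we are free to normalize
$\mu$. We fix a reference density $\kappa_0>0$ and always take for $\mu=\mu_T$
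the unique number with $\rho_T[0]=\kappa_0$. It is continuous in $T$. Since
$|f_T(E)-f_0(E)|\le e^{-|E|/T}$, we have
\begin{equation}\label{eq:mu}
 \mu_T=k_F^2+O(T)\quad\text{as }T\to0,\qquad k_F:=(6\pi^2\kappa_0)^{1/3}.
\end{equation}

Let $\lat\subset\R^3$ be a Bravais lattice with reciprocal lattice $\lat^*$, and
let $Q$ be a fundamental parallelepiped or the Wigner-Seitz cell. Let
$(\vartheta_\ell)_{\ell\in\lat}$ be a measure preserving action on a probability
space $\Omega$. We do not assume that it is ergodic.

\begin{definition}
We call a measurable $F:\R^3\times\Omega\to\R$ stationary if, almost surely,
$F(\cdot-\ell,\vartheta_\ell\om)=F(\cdot,\om)$ for every $\ell\in\lat$. For
$X=L^2$, $L^\infty$ or $H^2$, the space $L^\infty_\om X_x$ consists of the
stationary $F$ with finite norm $\esssup_\om\|F(\cdot,\om)\|_{X(Q)}$.
\end{definition}

Our Fourier transform is $\hat F(p)=\int F(x)e^{-ip\cdot x}dx$, and
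$\lan x\ran=(1+|x|^2)^{1/2}$. We fix arbitrary numbers $0<T_1<\infty$ and
$0<\theta<1$. The constants $C,c>0$, and those implicit in $\lesssim$ and
$O(\cdot)$, depend only on $\lat,Q,\kappa_0,T_1,\theta$ unless we say otherwise.
In particular, they are uniform in $T\in[0,T_1]$.

\subsection{Main results}

We write
\[
 \kappa'=\kappa-\kappa_0,\qquad \eps=|Q|^{-1/2}\|\kappa'\|_{L^\infty_\om L^2_x}.
\]
The main theorem of \cite{CZ} takes $\kappa_0$ to be the mean of $\kappa$ and
assumes $0<T<4\pi\kappa_0^{2/3}$. It states that for $\eps\le C_1(T)$ there is a
solution, unique near $0$, with
\begin{equation}\label{eq:CZ}
 \|\phi\|_{L^\infty_\om H^2_x}\le C_2(T)\,\eps .
\end{equation}
We find the optimal $C_1$, the optimal order of $C_2$, and the estimate that
replaces \eqref{eq:CZ} at $T=0$. Define the truncated Friedel kernel and its
amplitude by
\[
 \Psi_R(x)=\frac{\cos(2k_F|x|)}{|x|^3}\,\one_{\{1\le|x|<R\}},\qquad
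 a_F=\frac{4\pi}{k_F(1+8\pi k_F)^2}.
\]

\begin{theorem}\label{thm:main}
Let $0\le T\le T_1$, and let $\kappa\in L^\infty_\om L^2_x$ satisfy
$0<\eps\le\theta\kappa_0$. Then \eqref{eq:REHF} has a solution
$\phi\in L^\infty_\om H^2_x$, and every solution in this space satisfies
\begin{align}
 \|\phi\|_{L^\infty_\om H^2_x}&\le C\eps\log\Big(2+\frac1{T+\eps}\Big),
 \label{eq:bound}\\
 \big\|\phi-a_F\Psi_{1/(T+\eps)}*\kappa'\big\|_{L^\infty_\om L^\infty_x}
 &\le C\eps. \label{eq:expansion}
\end{align}
If $T>0$, the solution is unique in the whole space $L^\infty_\om H^2_x$. If
$T=0$, any two solutions differ by a function of $\om$ alone and have the same
density matrix $f_0(-\Delta-\phi-\mu)$.
\end{theorem}

Thus the disorder acts as a temperature of order $\eps$, and it cuts off the
Friedel tail at distance $1/\eps$. The next theorem shows that the logarithm is
present in the Anderson model.

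\begin{theorem}\label{thm:anderson}
Let $0\ne\chi\in C_c^\infty(\R^3)$ be real. Let $(q_\ell)_{\ell\in\lat}$ be
bounded i.i.d.\ random variables with essential infimum $q_-$ and essential
supremum $q_+>q_-$, and let
\[
 \kappa(x,\om)=\kappa_0+\lambda\sum_{\ell\in\lat}q_\ell(\om)\chi(x-\ell).
\]
There is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$ and
$0\le T\le T_1$, equation \eqref{eq:REHF} has exactly one solution in
$L^\infty_\om H^2_x$. It satisfies
\begin{equation}\label{eq:anderson}
 \|\phi\|_{L^\infty_\om L^\infty_x}=c_*\lambda\log\frac1{T+\lambda}+O(\lambda),
 \qquad
 c_*=a_F\frac{q_+-q_-}{\pi|Q|}\int_{S^2}|\hat\chi(2k_F\nu)|\,d\nu .
\end{equation}
Here $\lambda_0$ and the implicit constant may also depend on $\chi$ and $q_\pm$.
\end{theorem}

\begin{remark}
We have $c_*>0$ unless $\hat\chi$ vanishes on the whole sphere $|p|=2k_F$. Since
$H^2(Q)\subset L^\infty(Q)$, the bound \eqref{eq:bound} is then sharp as
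$T+\eps\to0$, whatever the ratio of $T$ to $\eps$. Hence the best $C_2(T)$ in
\eqref{eq:CZ} is of exact order $\log(1/T)$ as $T\to0$, and \eqref{eq:CZ} fails
at $T=0$ however small $C_1$ is.
\end{remark}

\begin{remark}
The range $\eps<\kappa_0$ is optimal. Take
$\kappa'=\eps\sum_\ell q_\ell\one_{Q+\ell}$ with independent random signs
$q_\ell$. Then $\kappa=\kappa_0-\eps$ on arbitrarily large balls. For $T>0$ and
bounded $\phi$, comparison with the heat kernel gives $\inf\rho_T[\phi]>0$. So
if $\eps>\kappa_0$, or if $\eps=\kappa_0$ and $T>0$, then $\Delta\phi$ would
have a fixed positive lower bound on these balls, which is impossible for
bounded $\phi$. We do not treat the single endpoint $T=0$, $\eps=\kappa_0$, nor
uniqueness among non-stationary solutions.
\end{remark}

\begin{remark}
The main content of the paper is \eqref{eq:bound}--\eqref{eq:anderson}. We
linearize by a contour integral as in \cite{CZ}, and $a_F$ is the amplitude
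known from linear screening theory \cite{LV}. The difficulty is that, for
$T\lesssim\|\phi\|_\infty$, the resolvent expansion bounds the nonlinear term
only by $O(\|\phi\|_\infty)$, which gives no contraction. We use a local virial
identity to show that this term is smaller by a power in mean square, on balls
of radius well below $1/\|\phi\|_\infty$. Uniqueness comes from the usual
convexity of the model, as in \cite{CLL,Lev,Nier}.
\end{remark}

Section \ref{sec:main} derives Theorem \ref{thm:main} from a linear and a
nonlinear estimate, and Section \ref{sec:anderson} deduces Theorem
\ref{thm:anderson}. The two estimates are proved in Sections \ref{sec:lin} and
\ref{sec:nonlin}. Appendix \ref{app} contains general facts about densities and
bounded solutions.

\section{Continuity argument: proof of Theorem \ref{thm:main}}\label{sec:main}

We first consider one realization. Let $\X_\eps$ be the set of real
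$\kappa\in L^2_{\rm loc}(\R^3)$ with
$\|\kappa'\|_{L^2(Q+\ell)}\le\eps|Q|^{1/2}$ for all $\ell\in\lat$. For $r\ge1$ put
\[
 [F]_r=\sup_{x\in\R^3}\Big(r^{-3}\int_{B(x,r)}|F|^2\Big)^{1/2},\qquad
 \|K\|_\A=\sum_{\ell\in\lat}\|K\|_{L^2(Q+\ell)} .
\]
Then $[F]_r\lesssim[F]_1$ and
$\|K\|_1\lesssim\|K\|_\A\lesssim\|\hat K\|_{H^2}$. Moreover,
\[
 \|K*F\|_\infty\lesssim\|K\|_\A[F]_1,\qquad [K*F]_r\le\|K\|_1[F]_r .
\]
Sums over $r$ or $s$ will run over $1,2,4,\dots$. The dyadic pieces
$\psi_r=\Psi_{2r}-\Psi_r$ satisfy
\begin{equation}\label{eq:psi}
 \|\psi_r\|_\A\lesssim1,\qquad \|\hat\psi_r\|_\infty\lesssim r^{-1},\qquad
 [\psi_r*F]_b\lesssim r^{-1}[F]_b\quad(b\ge r).
\end{equation}
Indeed,
$\hat\psi_r(p)=4\pi\int_r^{2r}\frac{\sin|p|t}{|p|t}\cos(2k_Ft)\frac{dt}t$. The
second bound is immediate for $|p|\ge k_F$. For $|p|<k_F$, write
$\frac{\sin|p|t}{|p|t}=\int_0^1\cos(u|p|t)\,du$ and integrate by parts in $t$.
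The third bound follows from Plancherel's theorem, because $\psi_r$ is supported
in $B(0,2r)$.

Fix $0<T_0\le\min(T_1,1/10)$ such that $k_F^2/2\le\mu_T\le2k_F^2$ for
$T\le T_0$. We linearize at an auxiliary temperature $\tau>0$, with
\begin{equation}\label{eq:regimes}
 T\le\tau\le T_0\qquad\text{or}\qquad \tau=T>T_0 .
\end{equation}
Let $\rho_\tau[\phi]=\den f_\tau(-\Delta-\phi-\mu)$, still with $\mu=\mu_T$. Let
$M_\tau$ be the derivative of $\rho_\tau$ at $0$, and let
$L_\tau=-\frac1{4\pi}\Delta+M_\tau$. Equation \eqref{eq:REHF} becomes
\begin{equation}\label{eq:LS}
 L_\tau\phi=\kappa'-N_\tau(\phi),\qquad
 N_\tau(\phi):=\rho_T[\phi]-\rho_T[0]-M_\tau\phi .
\end{equation}
The following two theorems are proved in Sections \ref{sec:lin} and
\ref{sec:nonlin}.

\begin{theorem}\label{thm:lin}
Assume \eqref{eq:regimes}. There is a kernel $K_\tau$ with
$\|K_\tau-a_F\Psi_{1/\tau}\|_\A\lesssim1$ such that every $\phi\in L^\infty$ with
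$[L_\tau\phi]_1<\infty$ satisfies
\[
 \phi=K_\tau*L_\tau\phi,\qquad
 [\Delta\phi]_1\lesssim\|\phi\|_\infty+[L_\tau\phi]_1 .
\]
\end{theorem}

It follows that
\begin{equation}\label{eq:Kdec}
 K_\tau=K_\tau^0+a_F\sum_{r\le1/\tau}\psi_r,\qquad \|K_\tau^0\|_\A\lesssim1 .
\end{equation}
For $\tau\le T_0$, this and \eqref{eq:psi} give
\begin{equation}\label{eq:Kbounds}
 \|K_\tau*F\|_\infty\lesssim\log(1/\tau)[F]_1,\qquad
 [K_\tau*F]_b\lesssim[F]_b\quad(b\ge1/\tau).
\end{equation}

\begin{theorem}\label{thm:nonlin}
Let $\phi$ be real with $\|\phi\|_\infty\le m$, where $0<m\le m_0$ and $m_0$ is
a small constant. If $T>T_0$, then $\|N_T(\phi)\|_\infty\lesssim m^2$. If
$T\le T_0$, the following hold with $\delta=1/100$ and $b=m^{-1+\delta}$.
\begin{enumerate}
\item[(a)] If $\tau=\max(T,1/b)$, then $[N_\tau(\phi)]_b\lesssim m^{1+\delta}$.
\item[(b)] If $m^{1+\delta/2}\le\eta\le T_0$, $[\phi]_b\lesssim\eta$ and
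$\tau=\max(T,\eta)$, then $\|N_\tau(\phi)\|_\infty\lesssim\eta$.
\item[(c)] If, in the setting of (b), $\phi=K_\tau*F$ with $[F]_1\lesssim\eta$,
then $\|K_\tau*N_\tau(\phi)\|_\infty\lesssim\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: Small solutions.}
We claim that there are constants $m_0,\eps_0>0$ with the following property.
If $\eps\le\eps_0$, $\kappa\in\X_\eps$, and $\phi$ solves \eqref{eq:REHF} with
$\|\phi\|_\infty\le m_0$, then \eqref{eq:bound} and \eqref{eq:expansion} hold on
every cell $Q+\ell$, and
\begin{equation}\label{eq:gap}
 \|\phi\|_\infty\le m_0/2 .
\end{equation}
We may assume $m:=\|\phi\|_\infty>0$. If $T>T_0$, Theorems \ref{thm:lin} and
\ref{thm:nonlin} give $m\lesssim\eps+m^2$. Hence
$m+[\Delta\phi]_1\lesssim\eps$, which proves the claim in this case.

Let $T\le T_0$. First use \eqref{eq:LS} with $\tau=\max(T,1/b)$. Part (a) and
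\eqref{eq:Kbounds} give
\[
 [\phi]_b\lesssim\eps+m^{1+\delta}\le\eta:=\eps+m^{1+\delta/2}.
\]
Next use \eqref{eq:LS} with $\tau=\max(T,\eta)$. Part (b) gives
$[L_\tau\phi]_1\lesssim\eta$, and so
\[
 m\lesssim\eta\log\frac1\tau
 \le\eps\log\frac1{\max(T,\eps)}+2m^{1+\delta/2}\log\frac1m .
\]
For small $m_0$ the last term is absorbed by the left side. Therefore
$m\lesssim\eps\log(1/\max(T,\eps))$. This implies \eqref{eq:gap} for small
$\eps_0$. It also implies that $\eta\lesssim\eps$, so $\tau$ is comparable to
$T+\eps$. The bound on $[\Delta\phi]_1$ in Theorem \ref{thm:lin} and interior
elliptic regularity now yield \eqref{eq:bound}. By part (c),
$\|\phi-K_\tau*\kappa'\|_\infty\lesssim\eps$. Since
$\|K_\tau-a_F\Psi_{1/(T+\eps)}\|_\A\lesssim1$, we obtain \eqref{eq:expansion}.

\textbf{Step 2: Uniqueness.}
Let $\phi_1,\phi_2\in L^\infty_\om H^2_x$ be solutions with the same background,
and let $w=\phi_1-\phi_2$. Integration by parts produces no boundary term in
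expectation, by stationarity. Thus
\[
 \frac1{4\pi}\E\int_Q|\nabla w|^2+\E\int_Qw\,(\rho_T[\phi_1]-\rho_T[\phi_2])=0 .
\]
By Lemma \ref{lem:monotone}, $w$ is almost surely constant in $x$. The equation
then gives $\rho_T[\phi_1]=\rho_T[\phi_2]$. As $f_T$ is monotone, the difference
of the two density matrices has a sign. Its density vanishes, so the difference
is zero. For $T>0$ this forces $w=0$, since $f_T$ is strictly decreasing.

\textbf{Step 3: Existence for one realization.}
Let $m_*=m_0$ if $\eps\le\eps_0$. Otherwise let $m_*$ be the constant of Lemma
\ref{lem:global}. Suppose first that $T>0$ and that $\kappa\in\X_\eps$ is
$n\lat$-periodic. The map $\phi\mapsto-\frac1{4\pi}\Delta\phi+\rho_T[\phi]$ is
smooth from periodic $H^2$ to periodic $L^2$, by the contour formula of
Subsection \ref{sub:explicit}. Its derivative is Fredholm of index zero. Lemma
\ref{lem:monotone}, applied to the lattice $n\lat$ and a trivial $\Omega$, shows
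that $\rho_T'[\phi]\ge0$. So an element of the kernel is constant. It must
vanish, because $\rho_T'[\phi]1=-\den f_T'(-\Delta-\phi-\mu)>0$. Hence the
derivative is invertible.

By Lemma \ref{lem:global}, the periodic solutions with backgrounds
$\kappa_0+t\kappa'$, $0\le t\le1$, form a compact set. The implicit function
theorem therefore continues the solution $\phi=0$ from $t=0$ to $t=1$. Along this
continuous branch we have $\|\phi\|_\infty\le m_*$, by \eqref{eq:gap} or Lemma
\ref{lem:global}.

Every $\kappa\in\X_\eps$ is a local limit of $n\lat$-periodic elements of
$\X_\eps$, and $T=0$ is a limit of positive temperatures. By Lemma
\ref{lem:compact}, for every $T\in[0,T_1]$ and $\kappa\in\X_\eps$ there is a
relaxed solution with $\|\phi\|_\infty\le m_*$. Relaxed solutions are defined in
\eqref{eq:relaxed}; they differ from solutions only when $T=0$ and $\mu$ is an
eigenvalue.

\textbf{Step 4: A stationary solution.}
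Let $\mathcal S$ be the set of pairs $(\kappa,\phi)$, where $\kappa\in\X_\eps$
and $\phi$ is a relaxed solution with $\|\phi\|_\infty\le m_*$. It is compact and
metrizable in the topology of Lemma \ref{lem:compact}. The lattice acts on it by
translations, and it projects onto $\X_\eps$. The probability measures on
$\mathcal S$ whose first marginal is the law of our background thus form a
nonempty, compact, convex and invariant set. By the Markov-Kakutani theorem, this
set contains an invariant measure $P$. By Lemma \ref{lem:compact}, $P$ is carried
by solutions.

We now argue in the manner of Yamada and Watanabe \cite{YW}. Let $P_\kappa$ be
the conditional law of $\phi$ given $\kappa$, and draw $\phi_1,\phi_2$
independently from it. The triple $(\kappa,\phi_1,\phi_2)$ is stationary, so
$\phi_1-\phi_2$ is constant by Step 2. If $\phi$ is a solution, the numbers $t$
for which $\phi+t$ is a solution form an interval, because $\rho_T[\phi+t]$ is
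monotone in $t$. Hence the barycenter $\int\phi\,dP_\kappa(\phi)$ is a solution
for almost every $\kappa$. It is a measurable function of $\kappa$, and it
commutes with lattice translations almost surely because $P$ is invariant. This
is the required stationary solution.

\textbf{Step 5: Conclusion.}
If $\eps>\eps_0$, then \eqref{eq:bound} and \eqref{eq:expansion} follow from
Lemma \ref{lem:global}. If $\eps\le\eps_0$, Step 1 applies to the solution just
constructed. By Steps 2 and 4, any other stationary solution is almost surely
joined to it by a segment of solutions. By \eqref{eq:gap}, the norm stays below
$m_0$ on this segment, so Step 1 applies again.
\end{proof}

\section{Anderson backgrounds: proof of Theorem \ref{thm:anderson}}
\label{sec:anderson}

\begin{proof}[Proof of Theorem \ref{thm:anderson}]
In this section constants may depend on $\chi$ and $q_\pm$. Note that $\eps$ is
a fixed positive multiple of $\lambda$.

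\textbf{Step 1: Reduction to a lattice sum.}
Let $R=1/(T+\eps)$ and $\Xi=\Psi_R*\chi$. By \eqref{eq:expansion}, we must
evaluate, uniformly in $x$ and up to $O(1)$,
\[
 \esssup_\om\Big|\sum_\ell q_\ell\,\Xi(x-\ell)\Big|
 =\frac{q_+-q_-}2\sum_\ell|\Xi(x-\ell)|
 +\frac{|q_++q_-|}2\Big|\sum_\ell\Xi(x-\ell)\Big| .
\]
The equality holds by independence. The last term is $O(1)$ by Poisson summation,
since $\|\hat\Psi_R\|_\infty\lesssim1$ by \eqref{eq:psi}. For
$C\le|\xi|\le R-C$, a Taylor expansion of $|\xi-\cdot|$ on the support of $\chi$
gives
\[
 |\Xi(\xi)|=F(\xi)+O(|\xi|^{-4}),\qquad
 F(\xi):=|\xi|^{-3}\big|\Re\big(e^{2ik_F|\xi|}\hat\chi(2k_F\xi/|\xi|)\big)\big| .
\]
The remaining points contribute $O(1)$. Summing over dyadic shells, we see that
\eqref{eq:anderson} follows from
\begin{equation}\label{eq:shell}
 \sum_{\xi\in x+\lat,\ r\le|\xi|<2r}F(\xi)
 =\frac{2\log2}{\pi|Q|}\int_{S^2}|\hat\chi(2k_F\nu)|\,d\nu+O(r^{-1/3}).
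\end{equation}

\textbf{Step 2: Proof of \eqref{eq:shell}.}
Let $n=\lceil r^{1/3}\rceil$, and tile $\R^3$ by fundamental parallelepipeds
$\Pi$ of $n\lat$. Tiles that meet the boundary of the shell contribute $O(n/r)$.
For a tile inside the shell, take $\xi'\in\Pi$ and put $\nu=\xi'/|\xi'|$. Then
$|\xi|=\nu\cdot\xi+O(n^2/r)$ on $\Pi$. We have
$|\cos t|=\frac2\pi+\sum_{j\ne0}c_je^{2ijt}$ with $|c_j|\lesssim j^{-2}$. The
average of $e^{ip\cdot\xi}$ over $\Pi\cap(x+\lat)$ is a product of geometric
sums, and it is $O(1/(n\dist(p,\lat^*)))$. Therefore
\[
 \frac1{n^3}\sum_{\xi\in\Pi\cap(x+\lat)}F(\xi)
 =\frac1{|\xi'|^3}\bigg(\frac2\pi|\hat\chi(2k_F\nu)|
 +O\Big(\frac{n^2}r+\frac1n\sum_{j\ge1}\frac{j^{-2}}{\dist(4jk_F\nu,\lat^*)}\Big)
 \bigg).
\]
We have $\int_{S^2}\dist(4jk_F\nu,\lat^*)^{-1}d\nu\lesssim1$ uniformly in $j$.
Indeed, $O(j^2)$ points $p_0\in\lat^*$ lie within distance $1$ of the sphere of
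radius $4jk_F$, and for each of them $|p-p_0|^{-1}\one_{\{|p-p_0|\le1\}}$ has
integral $O(1)$ over that sphere. Integrating over $\xi'\in\Pi$ and summing over
the tiles gives \eqref{eq:shell}.

\textbf{Step 3: Uniqueness at $T=0$.}
Suppose that $\phi$ and $\phi+t(\om)$ are solutions and that $t\ne0$ with
positive probability. Almost surely, some lattice translates of $\kappa$ converge
to the periodic background $\kappa_+=\kappa_0+\lambda q_+\sum_\ell\chi(\cdot-\ell)$.
Fix such an $\om$ with $t\ne0$. The two density matrices agree. Hence
$\tilde\phi=\phi+t/2$ is a solution, and $-\Delta-\tilde\phi$ has no spectrum in
$J=(\mu-|t|/2,\mu+|t|/2)$.

The absence of spectrum in $J$ survives strong resolvent limits. So the set of
$u$ such that $(\kappa_+,u)\in\mathcal S$ and $-\Delta-u$ has no spectrum in $J$
is nonempty, compact and translation invariant. It carries an invariant
probability measure. Under this measure, $u$ and $u(\cdot+\ell)$ are stationary
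solutions with background $\kappa_+$, so they differ by a constant. The constant
is zero because $u$ is bounded. We have found an $\lat$-periodic $u$, with
$\|u\|_\infty\lesssim\lambda\log(1/\lambda)$, such that $\mu=k_F^2$ is not in the
spectrum of $-\Delta-u$.

Now choose $p$ with $|p|=k_F$ and $|p+p_0|\ne k_F$ for all nonzero
$p_0\in\lat^*$. Near $p$, one of the ordered Bloch eigenvalues of $-\Delta$
equals $|\cdot|^2$. Thus $k_F^2$ is an interior point of a band. The potential
$u$ moves the ends of this band by at most $\|u\|_\infty$. For small $\lambda$
this is a contradiction.
\end{proof}

\section{Linear analysis}\label{sec:lin}

We compute the kernel of $M_\tau$ in Subsection \ref{sub:explicit}, and we invert
$L_\tau$ in Subsection \ref{sub:inverse}.

\subsection{Explicit form of the linearization}\label{sub:explicit}

Let $H=-\Delta-\phi$, $G=(H-z)^{-1}$ and $G_0=(-\Delta-z)^{-1}$. With
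$\Im\sqrt z>0$, put
\[
 g_z(x)=\frac{e^{i\sqrt z|x|}}{4\pi|x|},\qquad g_{z,x}=g_z(\cdot-x),\qquad
 u_{z,x}=g_{z,x}+G\phi\,g_{z,x}.
\]
Then $g_{z,x}$ and $u_{z,x}$ are the kernels $G_0(\cdot,x)$ and $G(\cdot,x)$, and
$\|g_z\|_2^2=(8\pi\Im\sqrt z)^{-1}$. The resolvent identity gives
\begin{equation}\label{eq:D}
 D(z,x):=\den(G-G_0)(x)=\int g_{z,x}\,\phi\,u_{z,x}=(g_z^2*\phi)(x)+D_2(z,x),
\end{equation}
where
\begin{equation}\label{eq:D2}
 D_2(z,\cdot)=\den(G_0\phi G\phi G_0),\qquad
 |D_2(z,x)|\le\|G\|\,\|\phi g_{z,x}\|_2^2 .
\end{equation}
We often omit the variable $x$.

Let $\|\phi\|_\infty\le m\le1$. The poles of $f_\tau(z-\mu)$ are $\mu\pm iy$ with
$y\in\Y:=\{\pi\tau,3\pi\tau,\dots\}$, and each has residue $-\tau$. Let $Y$ be
the least multiple of $2\pi\tau$ with $Y\ge1$. Let $\Gamma$ be the positively
oriented boundary of $\{\Re z\ge-2-|\mu|,\ |\Im z|\le Y\}$. On $\Gamma$ we have
$\|G\|\le1$, $\|g_z\|_2^2\lesssim\lan z\ran^{1/2}$ and
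$|f_\tau(z-\mu)|\lesssim e^{-c|z|}$. By the residue theorem,
\begin{equation}\label{eq:contour}
 \rho_\tau[\phi]-\rho_\tau[0]=-2\tau\sum_{y\in\Y,\,y<Y}\Re D(\mu+iy)
 -\frac1{2\pi i}\int_\Gamma f_\tau(z-\mu)D(z)\,dz .
\end{equation}
With the left edge of $\Gamma$ moved further out, this holds for every bounded
$\phi$ and shows that $\rho_\tau$ is smooth on $L^\infty$. Inserting
\eqref{eq:D}, we obtain
\begin{equation}\label{eq:N}
 N_\tau(\phi)=S-2\tau\sum_{y\in\Y,\,y<Y}\Re D_2(\mu+iy)+O(m^2)
\end{equation}
uniformly in $x$, where
\[
 S=\den h(H-\mu)-\den h(-\Delta-\mu),\qquad h=f_T-f_\tau .
\]
Note that $S=0$ when $\tau=T$.

We also see that $M_\tau$ is a convolution. Its kernel is the right side of
\eqref{eq:contour} with $g_z^2$ in place of $D(z)$. For $r=|x|>0$ we may either
expand $\Gamma$ to infinity or shrink it onto $[0,\infty)$. This gives
\begin{equation}\label{eq:Mkernel}
 M_\tau(x)=-\frac{\tau}{8\pi^2r^2}\sum_{y\in\Y}\Re e^{2ir\sqrt{\mu+iy}}
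 =\frac1{16\pi^3r^2}\int_0^\infty f_\tau(E-\mu)\sin(2r\sqrt E)\,dE .
\end{equation}
In the rest of this section, $p$ denotes the length of the momentum. The Fourier
transform of the last expression is the Lindhard function (see also
\cite[Lemma 6]{CZ}):
\begin{equation}\label{eq:lindhard}
 \hat M_\tau(p)=\frac1{8\pi^2p}\int_0^\infty f_\tau(E-\mu)
 \log\Big|\frac{2\sqrt E+p}{2\sqrt E-p}\Big|\,dE
 \ge\frac1{8\pi^2}\int_{p^2/4}^\infty\frac{f_\tau(E-\mu)}{\sqrt E}\,dE .
\end{equation}
Under \eqref{eq:regimes}, the symbol $\hat L=p^2/(4\pi)+\hat M_\tau$ therefore
satisfies $\hat L\gtrsim1+p^2$.

\subsection{The inverse of $L_\tau$: proof of Theorem \ref{thm:lin}}
\label{sub:inverse}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Define $\hat K_\tau=1/\hat L$. We first assume $\tau\le T_0$ and put
$k=\sqrt\mu$.

\textbf{Step 1: The tail of $M_\tau$.}
The second formula in \eqref{eq:Mkernel} gives $|M_\tau|\lesssim1/r$. For $r\ge1$
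we use the first, and we compare $e^{2ir\sqrt{\mu+iy}}$ with $e^{2ikr-yr/k}$. For
$y\le1$ they differ by $O(y^2re^{-cyr})$. For $y>1$ both are
$O(e^{-cr\sqrt y})$. Since
$2\tau\sum_{y\in\Y}e^{-ay}=\tau/\sinh(\pi\tau a)\le1/(\pi a)$, we find
\begin{equation}\label{eq:tail}
 |M_\tau+\Phi|\lesssim r^{-1}\lan r\ran^{-3},\qquad
 \Phi(x):=\frac{k\cos(2kr)}{16\pi^3r^3}\,w\Big(\frac{\pi\tau r}k\Big)
 \one_{\{r\ge1\}},
\end{equation}
where $w(t)=t/\sinh t$. Hence $e:=\hat M_\tau+\hat\Phi$ satisfies
$\|e\|_{H^2(\R^3)}\lesssim1$.

\textbf{Step 2: The singularity of the symbol.}
We have $\hat\Phi(p)=J(p)/p$, where
\[
 J(p)=\frac k{4\pi^2}\int_1^\infty\sin(pr)\cos(2kr)\,w(\pi\tau r/k)\,
 \frac{dr}{r^2}.
\]
The function $w$ decreases from $1$ to $0$. So the second mean value theorem gives
\[
 |J''(p)|\lesssim|p-2k|^{-1},\qquad
 |J'(p)|\lesssim j(p):=\log(2+|p-2k|^{-1}).
\]
Also $J(0)=0$ and $|J|\lesssim1$. It follows that $|\nabla\hat\Phi|\lesssim j(p)$
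and $|\Delta\hat\Phi|=|J''|/p\lesssim(p|p-2k|)^{-1}$.

A radial $H^2$ function is Lipschitz away from the origin. With
$L_*=\hat L(2k)$, we thus have $|\hat L-L_*|\lesssim|p-2k|\,j(p)$ for
$k\le p\le3k$. Now
\[
 \Delta\Big(\frac1{\hat L}-\frac{\hat\Phi}{L_*^2}\Big)
 =\Big(\frac1{\hat L^2}-\frac1{L_*^2}\Big)\Delta\hat\Phi
 -\frac{\frac3{2\pi}+\Delta e}{\hat L^2}
 +\frac{2|\nabla\hat L|^2}{\hat L^3}.
\]
Each term on the right is bounded in $L^2(\R^3)$; for the last one we use
$\|\nabla e\|_4\lesssim1$. The functions $1/\hat L$ and $\hat\Phi$ are bounded in
$L^2$ too. Hence $\|K_\tau-L_*^{-2}\Phi\|_\A\lesssim1$.

\textbf{Step 3: The amplitude.}
Replace $f_\tau$ by $f_0$ in \eqref{eq:lindhard}, and use
$\int_0^1t\log\frac{1+t}{1-t}dt=1$. This gives
\[
 L_*=\frac{k^2}\pi+\frac k{8\pi^2}+O\Big(\tau\log\frac1\tau\Big).
\]
By \eqref{eq:mu}, $k=k_F+O(\tau)$. Thus $k/(16\pi^3L_*^2)=a_F+O(\tau^{1/2})$, and
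\[
 |L_*^{-2}\Phi-a_F\Psi_{1/\tau}|\lesssim
 r^{-3}(\tau^{1/2}+\tau r)\one_{\{1\le r<1/\tau\}}
 +\tau^{-1}r^{-4}\one_{\{r\ge1/\tau\}}.
\]
The right side has $\A$-norm $O(1)$, so
$\|K_\tau-a_F\Psi_{1/\tau}\|_\A\lesssim1$.

\textbf{Step 4: Conclusion.}
Both $K_\tau$ and $M_\tau$ are in $L^1$, and $L_\tau K_\tau$ is the Dirac mass.
Mollifying $\phi$, we conclude that $K_\tau*L_\tau\phi=\phi$. Fix a Schwartz
function $\Theta$ with $\hat\Theta=1$ for $p\le6k_F$. By Steps 1 and 2,
$(1-\hat\Theta)\hat M_\tau$ is bounded in $H^2$. So
$\|M_\tau-\Theta*M_\tau\|_1\lesssim1$, and the identity
\[
 M_\tau\phi=(M_\tau-\Theta*M_\tau)*\phi+\Theta*L_\tau\phi
 +\frac1{4\pi}(\Delta\Theta)*\phi
\]
yields the bound on $[\Delta\phi]_1$.

Finally, let $\tau=T>T_0$. The sum in \eqref{eq:Mkernel} is then $O(e^{-cr})$ for
$r\ge1$, so \eqref{eq:tail} holds with $\Phi=0$. The same computation gives
$\|K_\tau\|_\A+\|M_\tau\|_1\lesssim1$, which is all that is needed.
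\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}

For $T>T_0$, Theorem \ref{thm:nonlin} is immediate from \eqref{eq:D2} and
\eqref{eq:N}. We now assume $T\le\tau\le T_0$, so that $Y\le2$. We write
$z=\mu+iy$. For $0<y\le2$ we have $|g_z(x)|\lesssim e^{-cy|x|}/|x|$ and
$\|g_z\|_2^2\lesssim1/y$. Splitting $\R^3$ into $B(x,s)$ and dyadic shells gives
\begin{equation}\label{eq:weight}
 \|Fg_{z,x}\|_2^2\lesssim s\|F\|_\infty^2+y^{-1}[F]_s^2\qquad(s\ge1).
\end{equation}
For a multiplication operator $W$, we have
$\|G_0WG_0\|_{\Sch^2}^2=(2\pi)^{-6}\int|\hat W(q)|^2I(q)\,dq$, where $\Sch^p$
denotes the Schatten class and
\begin{equation}\label{eq:I}
 I(q):=\int_{\R^3}\frac{dp}{|p^2-z|^2\,|(p+q)^2-z|^2}
 \lesssim\frac1{y^2|q|\lan q\ran^3}.
\end{equation}
To see the bound, use the variables $E=p^2$ and $E'=(p+q)^2$. After the
azimuthal integration, $dp$ becomes $\frac\pi{2|q|}dE\,dE'$, so
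$I\lesssim y^{-2}|q|^{-1}$. For large $|q|$, one of $|p|$ and $|p+q|$ is at least
$|q|/2$, so $I\lesssim y^{-1}|q|^{-4}$.

\subsection{The mean square estimate: proof of Theorem \ref{thm:nonlin}(a)}

Since $\|u_{z,x}\|_2\le(1+m/y)\|g_z\|_2$, formula \eqref{eq:D} and Cauchy's
estimate give, for all $y>0$,
\begin{equation}\label{eq:trivial}
 |D(z)|+y|\partial_zD(z)|\lesssim\frac my\Big(1+\frac my\Big)\lan y\ran^{1/2}.
\end{equation}
At $y=m$ this bounds $\partial_zD$ by $1/m$. The key lemma gains a power of $m$
on average. Put $y_0=m^{1+\delta}$ and $y_1=m^{1-2\delta}$.

\begin{lemma}\label{lem:key}
For $y_0\le y\le y_1$ we have $[\partial_zD(z)]_b\lesssim m^{-9/10}$.
\end{lemma}

\begin{proof}
By translation, it suffices to consider the ball $B=B(0,b)$. Note that
$1+m/y\le2m^{-\delta}$.

\textbf{Step 1: Truncation.}
We use the Combes-Thomas bound \cite{CT}: for small $c>0$,
\[
 \|e^{cy|\cdot-x|}Ge^{-cy|\cdot-x|}\|\lesssim1/y .
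\]
It holds because conjugation changes $H$ by an operator of norm $O(cy)$ from
$H^1$ to $H^{-1}$, while $G$ has norm $O(1/y)$ from $H^{-1}$ to $H^1$.
Consequently $\|e^{cy|\cdot-x|}u_{z,x}\|_2\lesssim m^{-\delta}y^{-1/2}$.

Let $R=m^{-1-2\delta}$ and $\tilde\phi=\phi\one_{B(0,2R)}$. The quantities
associated with $\phi$ and $\tilde\phi$ are related by
\begin{equation}\label{eq:difference}
 D(z,x)-\tilde D(z,x)=\int u_{z,x}\,(\phi-\tilde\phi)\,\tilde u_{z,x}.
\end{equation}
For $x\in B$ this is $O(m^{10})$, because $yR\ge m^{-\delta}$. The same holds on
the disc of radius $y/2$ about $z$, so $\partial_z(D-\tilde D)=O(1)$ on $B$. By
\eqref{eq:difference} we may also mollify the potential. We thus assume that
$\phi\in C_c^\infty(B(0,3R))$.

\textbf{Step 2: A local virial identity.}
Fix $x$, and put $\phi_t(\xi)=t^2\phi(x+t(\xi-x))$. By scaling,
$D_{\phi_t}(t^2z,x)=tD_\phi(z,x)$. Differentiate at $t=1$, using
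\[
 \partial_t\phi_t|_{t=1}=2\phi+(\xi-x)\cdot\nabla\phi
 =-\phi+\sum_j\partial_j(\xi_j\phi)-\sum_jx_j\partial_j\phi .
\]
This gives, at the point $x$,
\begin{equation}\label{eq:virial}
 2z\,\partial_zD=D+\den(G\phi G)-\sum_j\den\big(G\,\partial_j(\xi_j\phi)\,G\big)
 +\sum_jx_j\den\big(G(\partial_j\phi)G\big).
\end{equation}
The first two terms on the right are $O(m^{-3\delta})$ pointwise.

\textbf{Step 3: The terms with a derivative.}
Let $W\in C_c^\infty$ and $X=G_0(\partial_jW)G_0$. By \eqref{eq:I},
$\|X\|_{\Sch^2}\lesssim y^{-1}\|W\|_2$. Also $\den X=g_z^2*\partial_jW$, and
\[
 \widehat{g_z^2}(p)=\frac i{8\pi|p|}\log\frac{2\sqrt z+|p|}{2\sqrt z-|p|}.
\]
Hence $\|\den X\|_2\lesssim\log(1/y)\|W\|_2$. Next,
\[
 G(\partial_jW)G-X=G\phi X(1+\phi G)+X\phi G .
\]
Since $G=(1+G\phi)G_0=G_0(1+\phi G)$, both $G\phi$ and $\phi G$ have
$\Sch^2$-norm $\lesssim m^{-\delta}y^{-1/2}\|\phi\|_2$, and
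$\|\phi\|_2\lesssim mR^{3/2}$. The trace norm controls the $L^1$ norm of the
density. Therefore
\[
 \|\den(G(\partial_jW)G)\|_{L^1(B)}
 \lesssim\Big(b^{3/2}\log\frac1y+m^{1-2\delta}y^{-3/2}R^{3/2}\Big)\|W\|_2
 \lesssim m^{-2-7\delta}\|W\|_2 .
\]

\textbf{Step 4: Conclusion.}
We have $\|\xi_j\phi\|_2+b\|\phi\|_2\lesssim mR^{5/2}=m^{-3/2-5\delta}$ and
$|z|\gtrsim1$. So \eqref{eq:virial} gives
$b^{-3}\int_B|\partial_zD|\lesssim m^{-1/2-15\delta}$. By \eqref{eq:trivial},
$|\partial_zD|\lesssim m^{-1-3\delta}$. Hence
$b^{-3}\int_B|\partial_zD|^2\lesssim m^{-3/2-18\delta}\le m^{-9/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlin}(a)]
By \eqref{eq:D2}, $|D_2(z)|\lesssim m^2/y^2$. The middle term of \eqref{eq:N} is
therefore $O(m^2/\tau)=O(m^{1+\delta})$. It remains to bound $S$ when
$\tau=m^{1-\delta}>T$.

Let $n_T(y)=2T\#\{n\ge0:(2n+1)\pi T\le y\}$ and $n_0(y)=y/\pi$. The partial
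fraction expansion of $\tanh$ reads
$f_T(E)=\frac12-\int_0^\infty\frac E{E^2+y^2}\,dn_T(y)$, and this also holds at
$T=0$. The function $\sigma=n_\tau-n_T$ satisfies $|\sigma(y)|\le2\min(\tau,y)$.
Integration by parts gives
\[
 h(E)=\int_0^\infty\sigma(y)\,\Im(E-iy)^{-2}\,dy .
\]
Let $h_0$ be the part of this integral over $(0,y_0)$. Then
\[
 |h_0(E)|\lesssim\int_0^{y_0}\frac{|E|\,y^2}{(E^2+y^2)^2}\,dy
 \lesssim\frac{y_0^2}{E^2+y_0^2}.
\]
We have $\|u_{z,x}\|_2^2=\|g_z\|_2^2+y^{-1}\Im D(z,x)$. So by \eqref{eq:den},
$h_0$ contributes $O\big(y_0(1+|D(\mu+iy_0)|)\big)$ to $S$. Here, by
\eqref{eq:trivial} at $y_1$,
\[
 |D(\mu+iy_0)|\lesssim1+\int_{y_0}^{y_1}|\partial_zD(\mu+iy)|\,dy .
\]
The rest of $h$ contributes $\int_{y_0}^\infty\sigma(y)\Im\partial_zD(\mu+iy)\,dy$.
By \eqref{eq:trivial}, the range $y\ge y_1$ gives
$O(\tau m/y_1)=O(m^{1+\delta})$. Altogether,
\[
 |S|\lesssim m^{1+\delta}+\tau\int_{y_0}^{y_1}|\partial_zD(\mu+iy)|\,dy .
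\]
Lemma \ref{lem:key} now gives
$[S]_b\lesssim m^{1+\delta}+m^{2-3\delta-9/10}\lesssim m^{1+\delta}$.
\end{proof}

\subsection{The pointwise estimate: proof of Theorem \ref{thm:nonlin}(b)}

\begin{proof}[Proof of Theorem \ref{thm:nonlin}(b)]
By \eqref{eq:weight} with $s=b$, we have
$\|\phi g_{z,x}\|_2^2\lesssim m^{1+\delta}+\eta^2/y$. Since
$\tau\ge\eta\ge m^{1+\delta/2}$, \eqref{eq:D2} gives
\[
 \tau\sum_{y\in\Y,\,y<Y}|D_2(\mu+iy)|
 \lesssim m^{1+\delta}\log\frac1\tau+\frac{\eta^2}\tau\lesssim\eta .
\]
It remains to bound $S$ when $\tau=\eta>T$. We have
\begin{equation}\label{eq:h}
 |h(E)|\le e^{-|E|/\tau}\lesssim\tau^2/(E^2+\tau^2).
\end{equation}
By \eqref{eq:den} with $z=\mu+i\tau$, each of the two terms of $S$ is bounded by
a constant times
\[
 \tau^2\big(\|u_{z,x}\|_2^2+\|g_z\|_2^2\big)
 \lesssim\tau^2\|g_z\|_2^2+\|\phi g_{z,x}\|_2^2\lesssim\eta . \qedhere
\]
\end{proof}

\subsection{Removing the logarithm: proof of Theorem \ref{thm:nonlin}(c)}

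Part (b) and \eqref{eq:Kbounds} would give (c) with an extra factor
$\log(1/\tau)$. To remove it, we use the oscillation of
$\Psi:=\sum_{r\le1/\tau}\psi_r$.

\begin{lemma}\label{lem:trace}
In the setting of (c), let $\tau\le y\le2$ and $\Lambda=\log(2y/\tau)$. Let each
of $v_1,v_2$ be either $\phi$ or the constant $\eta$. Then every bounded operator
$A$ satisfies
\[
 \|\Psi*\den(G_0v_2Av_1G_0)\|_\infty\lesssim\eta^2y^{-1}\Lambda^3\|A\| .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Weighted resolvent bounds.}
Let $B$ be a ball of radius $4r$, with $r\ge1$, and let $v\in\{\eta,\phi\}$. We
claim that
\begin{equation}\label{eq:v}
 \sup_x\|vg_{z,x}\|_2\lesssim\eta y^{-1/2}\Lambda,\qquad
 \|vG_0\one_B\|\lesssim\eta(r/y)^{1/2}(\Lambda+\log r).
\end{equation}
If $U$ is supported in $B$, then $\int_{|p|=t}|\hat U|^2\lesssim r\|U\|_2^2$ for
every $t>0$. This is the trace estimate of \cite{AH}. It follows by covering the
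sphere with six graphs of bounded slope, and applying Cauchy-Schwarz in the
vertical variable and Plancherel in the other two. Integrating against
$|t^2-z|^{-2}dt$ gives $\|G_0\one_B\|^2\lesssim r/y$. So \eqref{eq:v} holds
whenever $\|v\|_\infty\lesssim\eta$.

For $v=\phi$, use \eqref{eq:Kdec}. The term $K_\tau^0*F$ is $O(\eta)$. By
\eqref{eq:psi}, the pieces $\phi_s=\psi_s*F$ satisfy
$\|\phi_s\|_\infty\lesssim\eta$ and $[\phi_s]_s\lesssim\eta/s$. By
\eqref{eq:weight}, and because the $\Sch^2$-norm dominates the operator norm,
\begin{align*}
 \|\phi_sg_{z,x}\|_2&\lesssim\eta y^{-1/2}\min\big(1,\sqrt{sy}+1/s\big),\\
 \|\phi_sG_0\one_B\|&\lesssim\eta(r/y)^{1/2}\min\big(1,r\sqrt{sy}+r/s\big).
\end{align*}
Summing over dyadic $s\le1/\tau$ proves \eqref{eq:v}.

\textbf{Step 2: Reduction to trace norms.}
Fix $x_0$ and put $W_r=\psi_r(x_0-\cdot)$. The value at $x_0$ of the function in
the lemma is $\sum_r\Tr(Av_1G_0W_rG_0v_2)$. So it suffices to show that
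\begin{equation}\label{eq:goal}
 \sum_{r\le1/\tau}\|v_1G_0W_rG_0v_2\|_{\Sch^1}\lesssim\eta^2y^{-1}\Lambda^3 .
\end{equation}
For any two spectral parameters $z_1,z_2$, the operator
$v_1G_0(z_1)W_rG_0(z_2)v_2$ is an integral of rank one operators against $W_r$.
Since $\|W_r\|_1\lesssim1$,
\begin{equation}\label{eq:rankone}
 \|v_1G_0(z_1)W_rG_0(z_2)v_2\|_{\Sch^1}
 \lesssim\sup_x\|v_1g_{z_1,x}\|_2\,\|v_2g_{z_2,x}\|_2 .
\end{equation}
Together with \eqref{eq:v}, this handles the $O(\Lambda)$ terms with $r>1/y$.

\textbf{Step 3: The terms with $r\le1/y$.}
Let $z'=\mu+i/r$ and $G'=G_0(z')$. Let $0\le\zeta\le1$ be a smooth cutoff at
scale $r$, equal to $1$ on $B(x_0,3r)$ and supported in $B=B(x_0,4r)$. Then
\[
 G_0\zeta-\zeta G'=r^{-1}G_0\one_BP\lan\nabla\ran G',\qquad
 P:=-r\big([-\Delta,\zeta]+(z'-z)\zeta\big)\lan\nabla\ran^{-1},
\]
and $\|P\|\lesssim1$. Put $Z_i=r^{-1}v_iG_0\one_BP$ and
$X=\lan\nabla\ran G'W_rG'\lan\nabla\ran$. The identity above, its transpose, and
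$\zeta W_r=W_r$ give
\begin{multline}\label{eq:four}
 v_1G_0W_rG_0v_2=Z_1XZ_2^{\,t}\\
 +\zeta v_1G'W_rG_0v_2+v_1G_0W_rG'v_2\zeta-\zeta v_1G'W_rG'v_2\zeta .
\end{multline}
By \eqref{eq:v} at $z'$,
\[
 \|v_ig_{z',x}\|_2\lesssim\eta r^{1/2}\log\frac2{r\tau}
 \lesssim\eta y^{-1/2}\Lambda\,(ry)^{1/3}.
\]
By \eqref{eq:rankone}, the last three terms of \eqref{eq:four} thus have trace
norm $\lesssim\eta^2y^{-1}\Lambda^2(ry)^{1/3}$.

For the first term, note that
$\lan p\ran^2|p^2-z'|^{-2}\lesssim|p^2-z'|^{-2}+\lan p\ran^{-2}$. By \eqref{eq:I},
\[
 \|X\|_{\Sch^2}^2\lesssim\int|\hat\psi_r(q)|^2\Big(\frac{r^2}{|q|}+r\Big)dq
 \lesssim r^{-2/3}.
\]
Here we used $\|\hat\psi_r\|_\infty\lesssim1/r$ for $|q|\le r^{-1/3}$, and
$\|\psi_r\|_2^2\lesssim r^{-3}$ elsewhere. By \eqref{eq:v},
\[
 \|Z_1\|_{\Sch^2}\lesssim\eta(r/y)^{1/2}\Lambda,\qquad
 \|Z_2\|\lesssim\eta(ry)^{-1/2}(\Lambda+\log r).
\]
Hence $\|Z_1XZ_2^{\,t}\|_{\Sch^1}\lesssim
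\eta^2y^{-1}\Lambda(\Lambda+\log r)r^{-1/3}$. Summing both bounds over dyadic
$r\le1/y$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlin}(c)]
By \eqref{eq:Kdec} and part (b), it suffices to bound $\Psi*N_\tau(\phi)$. We use
\eqref{eq:N}. The last term there contributes $O(m^2\log(1/\tau))=O(\eta)$. Lemma
\ref{lem:trace} with $A=G$ gives
\[
 \tau\sum_{y\in\Y,\,y<Y}\|\Psi*D_2(\mu+iy)\|_\infty
 \lesssim\tau\sum_{y\in\Y}\frac{\eta^2}{y^2}\log^3\frac{2y}\tau
 \lesssim\frac{\eta^2}\tau\le\eta .
\]
It remains to treat $S$ when $\tau=\eta>T$. Its second term is a constant of size
$O(\eta)$, and $|\int\Psi|\lesssim1$ by \eqref{eq:psi}. For the first term, let
$z=\mu+i\tau$. By \eqref{eq:h},
\[
 h(H-\mu)=GA_0G=(G_0+G_0\phi G)A_0(G_0+G\phi G_0),\qquad\|A_0\|\lesssim\eta^2 .
\]
Since $\|G\|\le1/\eta$, this is a sum of four operators of the form in Lemma
\ref{lem:trace}, with $\|A\|\lesssim1$ and $y=\eta$. Each contributes $O(\eta)$.
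\end{proof}

\appendix
\section{Densities and bounded solutions}\label{app}

Let $\phi$ be bounded and real, and let $H=-\Delta-\phi$. For a Borel function
$h$ that is $O(\lan E\ran^{-2})$ on the spectrum, and for $\Im z>0$, set
\[
 \den h(H)(x)=\lan u_{z,x},|H-z|^2h(H)u_{z,x}\ran=:\int h\,d\nu_x .
\]
This function is continuous in $x$ and independent of $z$. It satisfies
$\Tr\zeta h(H)\zeta=\int\zeta^2\den h(H)$ for real $\zeta\in C_c^\infty$. The
measure $\nu_x$ is positive, and
\begin{equation}\label{eq:den}
 |\den h(H)(x)|\le\|u_{z,x}\|_2^2\,\sup_E|E-z|^2|h(E)| .
\end{equation}

\begin{lemma}\label{lem:monotone}
If $T\ge0$ and $\phi_1,\phi_2\in L^\infty_\om L^\infty_x$, then
$\E\int_Q(\phi_1-\phi_2)(\rho_T[\phi_1]-\rho_T[\phi_2])\ge0$.
\end{lemma}

\begin{proof}
Let $H_i=-\Delta-\phi_i-\mu$ and $\rho_i=\rho_T[\phi_i]$. For real
$\zeta\in C_c^\infty$, define a positive measure on $\R^2$ by
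$\Sigma(I\times I')=\|\one_I(H_1)\zeta\one_{I'}(H_2)\|_{\Sch^2}^2$. The formula
$\zeta H_i\zeta=\frac12(\zeta^2H_i+H_i\zeta^2)+|\nabla\zeta|^2$ gives
\[
 \iint(E'-E)\big(f_T(E)-f_T(E')\big)\,d\Sigma
 =\int\zeta^2(\phi_1-\phi_2)(\rho_1-\rho_2)+\int|\nabla\zeta|^2(\rho_1+\rho_2).
\]
The left side is nonnegative. Replace $\zeta$ by $\zeta(\cdot/n)$, take
expectations, divide by $n^3$, and let $n\to\infty$.
\end{proof}

For $T>0$ put $\rho_T^\pm=\rho_T$. Define $\rho_0^-$ and $\rho_0^+$ by replacing
$f_0$ with $\one_{(-\infty,0)}$ and $\one_{(-\infty,0]}$, respectively. We call a
bounded $\phi$ a \emph{relaxed solution} if
\begin{equation}\label{eq:relaxed}
 \rho_T^-[\phi]\le\kappa+\frac1{4\pi}\Delta\phi\le\rho_T^+[\phi].
\end{equation}

\begin{lemma}\label{lem:compact}
Let $\phi_n$ be uniformly bounded relaxed solutions with $T_n\in[0,T_1]$ and
$\kappa_n\in\X_\eps$. Along a subsequence, $T_n$ converges, $\kappa_n$ converges
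weakly in $L^2_{\rm loc}$, and $\phi_n$ converges locally uniformly to a relaxed
solution for the limiting data. Moreover, a relaxed solution in
$L^\infty_\om L^\infty_x$ is almost surely a solution.
\end{lemma}

\begin{proof}
By \eqref{eq:den}, $\phi_n$ is bounded in $H^2_{\rm loc}$, which gives the
subsequence. By \eqref{eq:difference}, the functions $D(z,x)$ converge. Hence the
measures $\nu_x$ converge vaguely, with $\int\lan E\ran^{-2}d\nu_x$ bounded. It
follows that, pointwise,
\[
 \rho_T^-[\phi]\le\liminf\rho_{T_n}^-[\phi_n],\qquad
 \limsup\rho_{T_n}^+[\phi_n]\le\rho_T^+[\phi].
\]
By Fatou's lemma, \eqref{eq:relaxed} passes to the limit.

For the last statement we use the theorem of Bourgain and Klein
\cite[Theorem 1.1]{BK}. It implies that, for every bounded potential on $\R^3$
and every energy $E$, $n^{-3}\int_{[-n,n]^3}\den\one_{\{E\}}(H)\to0$ as
$n\to\infty$. Dominated convergence and stationarity give
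$\E\int_Q\den\one_{\{\mu\}}(H)=0$. So $\rho_0^-[\phi]=\rho_0^+[\phi]$ almost surely.
\end{proof}

\begin{lemma}\label{lem:global}
If $0\le T\le T_1$ and $\kappa\in\X_{\theta\kappa_0}$, then every bounded
solution of \eqref{eq:REHF} satisfies $\|\phi\|_\infty+[\Delta\phi]_1\le C$.
\end{lemma}

\begin{proof}
Put $V=\phi+\mu$, $H_V=-\Delta-V$, $\rho=\rho_T[\phi]$ and $B_r=B(0,r)$. The
function
$\mathcal G_r(x)=\big(\frac1{|x|}-\frac3{2r}+\frac{|x|^2}{2r^3}\big)\one_{B_r}$
is positive in $B_r$, and Green's formula gives
\begin{equation}\label{eq:mean}
 V(0)-\frac1{|B_r|}\int_{B_r}V=\int\mathcal G_r\,(\kappa-\rho).
\end{equation}
The estimates below do not depend on the position of the origin in its cell.

Let $V_+=\sup V$, and choose the origin so that $V(0)\ge V_+-1$. Taking $r=1$ in
\eqref{eq:mean}, we get
\[
 \int_{B_1}(V_+-V)+\int_{B_{1/2}}\rho\le C .
\]
Fix a real $\zeta\in C_c^\infty(B_{1/2})$ with $\|\zeta\|_2=1$, and put
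$\zeta_p=e^{ip\cdot x}\zeta$. Then $H_V+V_+\ge0$ and
$\lan\zeta_p,(H_V+V_+)\zeta_p\ran\le p^2+C$. By Markov's inequality,
$\lan\zeta_p,f_T(H_V)\zeta_p\ran\ge1/4$ whenever $p^2+C\le V_+/2$. Since
\[
 (2\pi)^{-3}\int\lan\zeta_p,f_T(H_V)\zeta_p\ran\,dp=\int\zeta^2\rho\le C,
\]
we conclude that $V_+\le C$. We have $f_T(E)\le e^{-tE}$ for $0<t\le1/T_1$. The
Feynman-Kac formula then gives $\rho\le C$, and hence $[\Delta V]_1\le C$.

Let $V_-=\inf V$, and now choose the origin so that $V(0)\le V_-+1$. Every cell
carries background charge at least $(1-\theta)\kappa_0|Q|$. Since
$|\nabla\mathcal G_r|\le|x|^{-2}$, it follows that
$\int\mathcal G_r\kappa\ge cr^2-Cr$. Fix $r\ge1$ such that this is at least $2$.
Then \eqref{eq:mean} gives
\begin{equation}\label{eq:charge}
 \int\mathcal G_r\,\rho\ge1 .
\end{equation}
Using \eqref{eq:mean} with radius $3r$, we also get $\int_{B_{3r}}(V-V_-)\le C$.
By interior regularity, $V\le V_-+C$ on $B_{2r}$. A Brownian bridge of duration
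$t$ based in $B_r$ leaves $B_{2r}$ with probability $O(e^{-c/t})$. Therefore
\[
 \rho\lesssim t^{-3/2}\big(e^{tV_-}+e^{-c/t}\big)\quad\text{on }B_r,\qquad
 0<t\le1/T_1 .
\]
With $t=|V_-|^{-1/2}$, the right side tends to $0$ as $V_-\to-\infty$. So
\eqref{eq:charge} forces $V_-\ge-C$.
\end{proof}

\end{document}
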